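\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{remark}
\newtheorem{ex}[defin]{Example}
\newtheorem{rem}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PL}{\mathrm{PL}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}

\title[Simultaneous Conjugacy by Matching Breakpoints]
{A Short Solution of the Simultaneous Conjugacy Problem
in Groups of Piecewise Linear Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kassabov and Matucci proved that the simultaneous conjugacy problem is
solvable in Thompson's group $F$. We give a short self-contained proof,
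which treats a whole tuple at once and uses no theory of centralizers.
We cut the interval into pieces on which a conjugator is either
unconstrained or determined by one point of its graph, and we find such a
point among finitely many pairs of breakpoints. The argument produces all
conjugators and applies equally to groups with other breakpoints and slopes.
\end{abstract}

\maketitle

\section{Introduction}

Thompson's group $F$ consists of the increasing piecewise linear
homeomorphisms of $I=[0,1]$ which have finitely many breakpoints, all of
them dyadic, and whose slopes are powers of $2$. We refer to~\cite{cfp} for
its presentations and for the passage between words and functions.

The \emph{$k$-simultaneous conjugacy problem} in a group asks whether two
given tuples $(y_1,\dots,y_k)$ and $(z_1,\dots,z_k)$ have a
\emph{conjugator}, that is, an element $g$ with $g^{-1}y_ig=z_i$ for every
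$i$. It can be strictly harder than the ordinary conjugacy problem, which is
the case $k=1$: see Bridson and Howie~\cite{bh}.

For $F$, the case $k=1$ was settled in 1997 by Guba and Sapir~\cite{gs1}.
Other solutions are due to Gill and Short~\cite{gish}, who built on
invariants of Brin and Squier~\cite{bs2}, and to Belk and
Matucci~\cite{bema}. In 1999 Guba and Sapir~\cite{gs2} raised the question
for general $k$, and in 2006 Kassabov and Matucci~\cite{km} answered it
for~$F$.

\begin{thm}[Kassabov and Matucci]\label{thm:main}
There is an algorithm which, given $k\in\mathbb N$ and two $k$-tuples of
elements of $F$, decides whether they are simultaneously conjugate. When they
are, it constructs a conjugator and enumerates the set of all conjugators.
\end{thm}

Our purpose is to give a simpler proof of this theorem and of its extension
to the groups $\PL_{S,G}(I)$ defined in Subsection~\ref{ssec:notation}.

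The only earlier proof we know is the one in~\cite{km}, which also appears
in~\cite[Chapter~4]{thesis}; its treatment of a single function was shortened
in~\cite{mather}. That proof conjugates the entries one at a time, so each
new conjugator has to be found inside an intersection of centralizers. It
therefore needs the orbits of non-dyadic points, algorithms for roots and
centralizers, the structure of intersections of centralizers, and a procedure
for solving equations $x^m=y^ng$ in integers $m,n$. We replace all of these
by two short lemmas on breakpoints (Lemmas~\ref{lem:commutator}
and~\ref{lem:orbit}). The description of centralizers, which is an ingredient
in~\cite{km}, now comes out at the end:

\begin{cor}\label{cor:centralizer}
If $H\le F$ is finitely generated, then its centralizer is a direct product
of finitely many copies of $\mathbb Z$ and of $F$.
\end{cor}

Several of our tools are borrowed, although we prove everything that we use.
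The Stair Algorithm for one function, its continuation across non-dyadic
fixed points, and the adjustment of a conjugator by powers come
from~\cite[Sections~4 and~7]{km}. Brin and Squier used the triviality of
commutators near common fixed points in~\cite{bs1}, and products of slope
ratios along orbits in~\cite{bs2} (see also~\cite{gish}). Taking the pointwise
minimum or maximum of a generating set is a familiar device for actions on
the line (compare~\cite{dnr}). Lemma~\ref{lem:intervals} is due to Bieri and
Strebel~\cite{bist}. Our contribution is to combine these tools so that no
induction on $k$ is needed: the minimum lets us run the Stair Algorithm on a
whole tuple, and a commutator tells us where to start it.

Section~\ref{sec:idea} fixes the notation and outlines the proof.
Section~\ref{sec:comp} lists the computational assumptions needed for groups
other than $F$. In Section~\ref{sec:stair} we recover a conjugator from one
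point of its graph, and in Section~\ref{sec:break} we find that point.
Section~\ref{sec:sim} completes the proof, and Section~\ref{sec:ex} gives
examples.

\section{The idea of the argument}\label{sec:idea}

\subsection{Notations}\label{ssec:notation}

A \emph{PL map} is an increasing homeomorphism between compact intervals
which has finitely many affine pieces. Its \emph{breakpoints} are the interior
points where the slope changes. Maps are composed from right to left.

Fix an additive subgroup $S\le\mathbb R$ with $1\in S$, and a nontrivial
multiplicative group $G$ of positive reals with $GS=S$. Then $S$ is dense in
$\mathbb R$. A PL map between intervals with endpoints in $S$ is
\emph{admissible} if its breakpoints lie in $S$ and its slopes lie in $G$.
Admissible maps send points of $S$ to points of $S$, and they are closed under
composition, inversion and concatenation. The admissible self-maps of $J$ form
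the group $\PL_{S,G}(J)$. Thus $F=\PL_{S,G}(I)$ for $S=\mathbb Z[\frac12]$ and
$G=\langle2\rangle$.

Throughout, $\zz=(z_1,\dots,z_k)$ is a tuple in $\PL_{S,G}(J)$ and
$\yy=(y_1,\dots,y_k)$ is a tuple in $\PL_{S,G}(K)$. We allow the intervals $J$
and $K$ to differ, so that we never have to move fixed points. The set of
\emph{conjugators} is
\[
C(\yy,\zz)=\{g\colon J\to K\text{ admissible}\mid gz_i=y_ig
\text{ for all }i\}.
\]
Let $\Fix(\zz)$ be the set of points fixed by every $z_i$. It is a finite
union of points and closed intervals, and every conjugator carries it onto
$\Fix(\yy)$.

\begin{defin}
The tuple $\zz$ is \emph{irreducible} if $\Fix(\zz)\cap S$ contains only the
endpoints of $J$. In this case $\Fix(\zz)$ is finite, because $S$ is dense.
\end{defin}

\subsection{Outline of the strategy}

The proof has three steps. In the first two, both tuples are irreducible.

\medskip
\noindent\textbf{Step 1.} \emph{One point determines a conjugator.}
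A conjugator also conjugates $\min_i y_i^{\pm1}$ to $\min_i z_i^{\pm1}$. This
single equation lets us rebuild it from its value at any point outside
$\Fix(\zz)$.

\medskip
\noindent\textbf{Step 2.} \emph{Finitely many points suffice.}
If some commutator $[z_i,z_j]$ is nontrivial, its first breakpoint must go to
the first breakpoint of $[y_i,y_j]$. If the entries commute, we may multiply a
conjugator by any power of a nontrivial $z_i$. For a suitable power, the result
sends a breakpoint of $z_i$ to a breakpoint of $y_i$.

\medskip
\noindent\textbf{Step 3.} \emph{Cut and concatenate.}
An arbitrary tuple splits into irreducible pieces and trivial pieces, and these
can be treated independently.

\section{Computational Requirements}\label{sec:comp}

For $F$, all our computations involve only rational numbers, and this section
can be skipped. In general, let $\mathcal I\le S$ be the subgroup generated by
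the elements $(\gamma-1)s$ with $\gamma\in G$ and $s\in S$. We assume that we
can:
\begin{enumerate}
\item[(R1)] perform the group operations of $S$ and $G$, multiply elements of
$S$ by elements of $G$, compare elements of $S$, and find an element of $S$ in
a nonempty open interval;
\item[(R2)] decide whether $s/(\gamma-1)\in S$, for $s\in S$ and
$1\ne\gamma\in G$;
\item[(R3)] decide whether $s\in\mathcal I$, for $s\in S$;
\item[(R4)] decide whether $s_1/s_2\in G$, for positive $s_1,s_2\in S$.
\end{enumerate}
A positive answer comes with a witness: the quotient in (R2) and (R4), and an
expression $s=\sum(\gamma_j-1)s_j$ in (R3).

These are among the oracles of~\cite[Section~3]{km}, where (R4) is the case
$t=1$ of the oracle for $s_1G=s_2G\pmod{(t-1)\mathcal I}$. We need neither the
other cases of that oracle nor the oracle for exponential equations in $G$
assumed there.

Call a line \emph{admissible} if it is the graph of $t\mapsto\gamma t+s$ with
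$\gamma\in G$ and $s\in S$. Two admissible lines of different slopes cross at an
abscissa of the form $s/(\gamma-1)$. By clearing denominators we can add and
compare such fractions, multiply them by elements of $G$, and apply (R4) to
ratios of their differences. So we can compose, invert and compare PL maps
whose pieces lie on admissible lines, and compute their pointwise minima and
fixed sets. By (R2) we can also tell which of their breakpoints and isolated
fixed points lie in $S$.

\section{The Stair Algorithm}\label{sec:stair}

\subsection{One function}

We begin with a version of the Stair Algorithm of~\cite{km}. We write $[P,Q]$
for the segment joining two points of the plane.

\begin{lem}\label{lem:stair}
Let $u$ and $v$ be PL self-maps of $[a,b]$ and $[c,d]$ which move every
interior point to the left. A PL map $g\colon[a,b]\to[c,d]$ with $gu=vg$ is
determined by any one of the following: a point of its graph in
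$R=(a,b)\times(c,d)$, its initial slope, or its final slope. From any proposed
point or slope we can build, in finitely many steps, the only possible
candidate for $g$.
\end{lem}

\begin{proof}
Put $A=(a,c)$, $B=(b,d)$ and $T(s,t)=(u(s),v(t))$. For every $P\in R$ we have
$T^n(P)\to A$ and $T^{-n}(P)\to B$ as $n\to\infty$. Choose open squares
$U,V\subseteq R$, with a vertex at $A$ and at $B$ respectively, so small that
$T$ is affine on $U$ and $T^{-1}$ is affine on $V$. Then $T(U)\subseteq U$ and
$T^{-1}(V)\subseteq V$.

The equation $gu=vg$ says that the graph $\Gamma$ of $g$ satisfies
$T(\Gamma)=\Gamma$. If $\Gamma$ had a corner at a point $P\in U$, it would have
a corner at each of the infinitely many points $T^n(P)$, $n\ge0$. Hence
$\Gamma\cap U$ is a straight segment issuing from $A$. Likewise $\Gamma\cap V$
is a straight segment ending at $B$. In particular, the initial slope or the
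final slope of $g$ gives us a point of $\Gamma\cap R$.

Given a point $P\in\Gamma\cap R$, find $n\ge0$ with $T^n(P)\in U$ and
$T^{-n}(P)\in V$. The arc of $\Gamma$ from $A$ to $T^n(P)$ is straight, and
$T^{-2n}$ carries it to the arc from $A$ to $T^{-n}(P)$. The rest of $\Gamma$
is straight as well. Therefore
\begin{equation}\label{eq:graph}
\Gamma=T^{-2n}\bigl([A,T^n(P)]\bigr)\cup[T^{-n}(P),B].
\end{equation}
The right side can be formed for every $P\in R$, whether or not $g$ exists, and
it is the graph of the required candidate.
\end{proof}

\subsection{Tuples}

The same lemma handles any number of functions.

\begin{prop}\label{prop:point}
Let $\yy$ and $\zz$ be irreducible, let $p\in(J\cap S)\setminus\Fix(\zz)$ and
let $q\in K\cap S$. At most one conjugator sends $p$ to $q$. We can decide
whether it exists and, if so, construct it.
\end{prop}

\begin{proof}
Define PL self-maps of $J$ and $K$ by
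\[
u(t)=\min_i\min\{z_i(t),z_i^{-1}(t)\},\qquad
v(t)=\min_i\min\{y_i(t),y_i^{-1}(t)\}.
\]
Then $u$ fixes the points of $\Fix(\zz)$ and moves all other points to the
left, and the same holds for $v$ and $\Fix(\yy)$. Every conjugator $g$ is
increasing, so it satisfies $gu=vg$.

Write $\Fix(\zz)=\{a_0<\dots<a_r\}$, with $p\in(a_{j-1},a_j)$. Suppose that a
conjugator $g$ sends $p$ to $q$. Then $\Fix(\yy)$ has the form
$\{c_0<\dots<c_r\}$ with $q\in(c_{j-1},c_j)$, which we can check, and
$g(a_l)=c_l$ for all $l$. Lemma~\ref{lem:stair} recovers $g$ on
$[a_{j-1},a_j]$ from the point $(p,q)$. The points $a_1,\dots,a_{r-1}$ are not
in $S$, so they are not breakpoints of $g$. Thus the final slope of $g$ on one
interval is its initial slope on the next, and Lemma~\ref{lem:stair} recovers
$g$ on each remaining interval in turn, to the right and to the left.

This builds a single candidate. We test whether it is admissible, sends $p$ to
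$q$, and satisfies the $k$ equations $gz_i=y_ig$.
\end{proof}

\begin{rem}
For general $S$ and $G$, this construction stays within the setting of
Section~\ref{sec:comp}. The pieces of $u$ and $v$ lie on admissible lines, so
$T^{\pm1}$ preserves points of $S^2$. Suppose that $P\in S^2$, as is true for
$P=(p,q)$. We test the slopes of the two segments in~\eqref{eq:graph} with
(R4), and reject the candidate if one of them is not in $G$. Otherwise all
pieces of~\eqref{eq:graph} lie on admissible lines. In an adjacent interval we
choose the new point $P$ on the prolongation of such a line, with abscissa in
$S$, and then $P\in S^2$ again.
\end{rem}

\section{Matching breakpoints}\label{sec:break}

We now look for points $(p,q)$ to which Proposition~\ref{prop:point} can be
applied. For a tuple which does not commute, there is only one to try.

\begin{lem}\label{lem:commutator}
Suppose that $w=[z_i,z_j]\ne\id$, and let $p$ be the first breakpoint of $w$.
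Then $p\notin\Fix(\zz)$, and every conjugator sends $p$ to the first breakpoint
of $[y_i,y_j]$.
\end{lem}

\begin{proof}
By the chain rule, the one-sided slopes of $w$ at every point of $\Fix(\zz)$
equal $1$. This applies to the left endpoint of $J$, so $w$ is the identity up
to $p$ and $w'(p^+)\ne1$. Hence $p\notin\Fix(\zz)$, and $p$ is the infimum of
the points moved by $w$. If $g$ is a conjugator, then $g(p)$ is the infimum of
the points moved by $gwg^{-1}=[y_i,y_j]$. By the same argument, this is the
first breakpoint of $[y_i,y_j]$.
\end{proof}

For commuting tuples we use a fact about a single function.

\begin{lem}\label{lem:orbit}
Let $z\ne\id$ be a PL self-map of $J$, let $g\colon J\to K$ be a PL map and let
$y=gzg^{-1}$. There are a breakpoint $p$ of $z$ with $z(p)\ne p$ and an integer
$n$ such that $gz^n(p)$ is a breakpoint of $y$.
\end{lem}

\begin{proof}
For a PL map $f$ put $f^*(t)=f'(t^+)/f'(t^-)$, which differs from $1$ exactly
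at the breakpoints of $f$. Applying the chain rule to $yg=gz$ gives
\[
y^*(g(t))\,g^*(t)=g^*(z(t))\,z^*(t).
\]
Let $(a,b)$ be a component of the set of points moved by $z$. Let
$O\subseteq(a,b)$ be the union of the $\langle z\rangle$-orbits of the
breakpoints of $z$ in $(a,b)$. We multiply the equation over all $t\in O$; only
finitely many factors differ from $1$. Since $z$ permutes $O$, the factors
involving $g^*$ cancel, leaving
\[
\prod_{t\in O}y^*(g(t))=\prod_{t\in O}z^*(t)=\frac{z'(b^-)}{z'(a^+)}.
\]
The graph of $z$ leaves the diagonal at $a$ and first returns to it at $b$, so
one of these two slopes is greater than $1$ and the other is less than $1$.
Hence $y^*(g(t))\ne1$ for some $t\in O$.
\end{proof}

\begin{prop}\label{prop:irreducible}
Let $\yy$ and $\zz$ be irreducible.
\begin{enumerate}
\item[(i)] If the entries of $\zz$ do not all commute, then $C(\yy,\zz)$ has at
most one element, and we can compute this set.
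\item[(ii)] If they commute, choose $i$ with $z_i\ne\id$. We can compute a
finite, possibly empty, set $E$ such that
$C(\yy,\zz)=\{ez_i^n\mid e\in E,\ n\in\mathbb Z\}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Choose $i,j$ with $[z_i,z_j]\ne\id$. If $[y_i,y_j]=\id$, there is no
conjugator. Otherwise, by Lemma~\ref{lem:commutator}, it suffices to apply
Proposition~\ref{prop:point} to the first breakpoints of these two commutators.

(ii) Let $E$ be the set of conjugators which send some breakpoint $p$ of $z_i$
with $z_i(p)\ne p$ to some breakpoint $q$ of $y_i$. There are finitely many
pairs $(p,q)$, so $E$ is finite and computable by
Proposition~\ref{prop:point}. Since $z_i$ commutes with every entry of $\zz$,
if $g$ is a conjugator then so is every $gz_i^n$. By Lemma~\ref{lem:orbit}, one
of these lies in $E$.
\end{proof}

\section{The $k$-Simultaneous Conjugacy Problem}\label{sec:sim}

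If both tuples consist of identity maps, every admissible map $J\to K$ is a
conjugator. This case is covered by the following lemma, in which $|J|$ denotes
the length of $J$. For $F$ its condition always holds, since $s=(2-1)s$.

\begin{lem}[Bieri and Strebel~\cite{bist}]\label{lem:intervals}
Let $J$ and $K$ have endpoints in $S$. An admissible map $J\to K$ exists if and
only if $|K|-|J|\in\mathcal I$, and in that case we can construct one.
\end{lem}

\begin{proof}
If an admissible map has slopes $\gamma_j$ on pieces of lengths $s_j$, then
\[
|K|-|J|=\sum_j(\gamma_j-1)s_j.
\]
Conversely, take such an expression with $\gamma_j\in G$ and $s_j\in S$. Since
$(\gamma-1)s=(\gamma^{-1}-1)(-\gamma s)$, we may assume that every $s_j$ is
positive. By splitting terms, we may assume that every $s_j$ is less than
$\mu=\min\{|J|,|K|\}$. List the terms with $\gamma_j>1$ first. Starting from
$J$, for each $j$ in turn, rescale an initial piece of length $s_j$ of the
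current interval by $\gamma_j$ and translate the rest. The lengths first
increase and then decrease, so they never fall below $\mu$ and every step is
possible. The last interval has length $|K|$, and we translate it onto $K$.
\end{proof}

\begin{thm}\label{thm:general}
Assume \textup{(R1)--(R4)}. Given $k$-tuples $\yy$ and $\zz$ in
$\PL_{S,G}(I)$, we can decide whether they have a conjugator. If they do, we
can construct one. We can then also compute subdivisions $J_1,\dots,J_m$ and
$K_1,\dots,K_m$ of $I$ such that the conjugators are exactly the concatenations
of maps $g_l\colon J_l\to K_l$ with $g_l\in C_l$, where each $C_l$ is an
explicitly given set of one of three kinds:
\begin{enumerate}
\item[(a)] the set of all admissible maps $J_l\to K_l$;
\item[(b)] a set with one element;
\item[(c)] a set $\{e\,(z_i|_{J_l})^n\mid e\in E,\ n\in\mathbb Z\}$ with $E$
finite.
\end{enumerate}
\end{thm}

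\begin{proof}
Cut $I$ into intervals $J_1,\dots,J_m$ at the finitely many points of
$S\cap\partial\Fix(\zz)$, the boundary being taken in $\mathbb R$. On each
$J_l$ the tuple $\zz$ is either irreducible or trivial. Indeed, suppose that a
point of $S\cap\Fix(\zz)$ is interior to $J_l$. It is not a cut point, so it is
interior to a component of $\Fix(\zz)$. Each endpoint of this component is $0$,
$1$ or a breakpoint of some $z_i$, hence lies in $S$. So the component is
$J_l$.

Cut $I$ into intervals $K_l$ in the same way, using $\yy$. A conjugator carries
the cut points of $\zz$ onto those of $\yy$. So there is none unless the two
subdivisions have the same number of pieces and corresponding pieces are both
trivial or both irreducible. When this holds, restriction and concatenation
identify $C(\yy,\zz)$ with the product of the sets
$C_l=C(\yy|_{K_l},\zz|_{J_l})$. Lemma~\ref{lem:intervals} treats the trivial
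pieces and Proposition~\ref{prop:irreducible} the irreducible ones. In each
case we either find that $C_l$ is empty, or obtain an element of it and a
description of kind (a), (b) or~(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Requirements (R1)--(R4) clearly hold for $F$, so Theorem~\ref{thm:general}
applies. A set of kind (a) is enumerated by listing the polygonal graphs from
$J_l$ to $K_l$ with dyadic vertices and keeping those whose slopes are powers
of $2$. Sets of kinds (b) and (c) come with an enumeration. Hence we can
enumerate their product.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:centralizer}]
Let $\yy=\zz$ generate $H$. Its centralizer is the direct product of the groups
$C_l$. A factor of kind (a) is isomorphic to $F$ by Lemma~\ref{lem:intervals},
and a factor of kind (b) is trivial. A factor of kind (c) is torsion-free and
has an infinite cyclic subgroup of finite index, so it is infinite cyclic.
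\end{proof}

\section{Examples}\label{sec:ex}

\begin{ex}
Let $x\in F$ have slopes $\frac12,1,2$ and breakpoints $\frac12,\frac34$, and
take $\yy=\zz=(x)$. There are four pairs $(p,q)$ to try. Since
$x(\frac34)=\frac12$, each of them lies on the graph of $\id$, $x$ or $x^{-1}$.
By Proposition~\ref{prop:point} we get $E=\{\id,x,x^{-1}\}$, so the centralizer
of $x$ is $\langle x\rangle$.
\end{ex}

\begin{ex}
The requirements are easy to check for the following groups, taken
from~\cite[Section~9]{km}. If $S$ is a real number field and $G$ is its group
of positive elements, every test in (R2)--(R4) has a positive answer. If
$S=\mathbb Z[\frac1{n_1},\dots,\frac1{n_r}]$ and
$G=\langle n_1,\dots,n_r\rangle$ with integers $n_j\ge2$, then $\mathcal I=dS$
for $d=\gcd(n_1-1,\dots,n_r-1)$. Here (R2) and (R3) reduce to prime
factorization and Euclid's algorithm, and (R4) reduces to a linear system over
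$\mathbb Z$ in the exponents of primes.
\end{ex}

\end{document}
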